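\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem*{thm:ent}{Theorem \ref{thm:ent}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\KL}{KL}
\begin{document}
\title{A directed isoperimetric inequality for the Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove a directed edge-isoperimetric inequality for ferromagnetic Ising measures on $\{-1,1\}^n$ with arbitrary external field. If a set $S$ is at distance $\eps$ from the nearest up-set, then the edges leaving $S$ upwards have total weight at least $c\eps$, where $c>0$ depends only on the norm of the interaction matrix and the zero-field susceptibility. This answers a question of Ding and Mossel. The inequality they ask for holds on all graphs of maximum degree $\Delta\ge3$ if and only if $(\Delta-1)\tanh\beta\le1$, and it holds on $\mathbb Z^d$ for every $\beta<\beta_c$. We deduce it from an entropy inequality which, for the uniform measure, gives a sharp directed log-Sobolev inequality, answering a question of Fei and Ferreira Pinto.
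\end{abstract}
\maketitle

\section{Introduction}
An isoperimetric inequality says that a set with small boundary is nearly empty or nearly everything. When the vertices of a graph are partially ordered, one may instead count only those edges which leave the set upwards. Every up-set then has empty boundary, and a \emph{directed} isoperimetric inequality says that a set with small boundary is close to an up-set. Such inequalities are the main tool in monotonicity testing; see \cite{kms}, and \cite{ff} for a recent account.

Let $\Omega=\{-1,1\}^n$, ordered coordinatewise. An \emph{edge} is a pair $x<y$ differing in one coordinate. Given a probability measure $\mu$ on $\Omega$ and a set $S\subset\Omega$, let
\[
\delta(S)=\frac1n\sum_{\substack{\text{edges }x<y\\ x\in S,\ y\notin S}}\mu(x),
\qquad
\eps(S)=\min\{\mu(S\triangle A):\ A\text{ is an up-set}\}.
\]
Thus $\delta(S)$ is the probability that we expose a failure of monotonicity by sampling $x$ from $\mu$ and raising a random coordinate. The basic result, due to Goldreich, Goldwasser, Lehman, Ron and Samorodnitsky \cite{gglrs}, is that $\delta(S)\ge\eps(S)/n$ when $\mu$ is uniform. Its proof sorts $S$ in one direction at a time, and depends on the product structure of $\mu$.

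In this paper, the coordinates are allowed to interact. Throughout, $J$ is a symmetric $n\times n$ matrix with non-negative entries and zero diagonal. The \emph{ferromagnetic Ising measure} with interaction $J$ and external field $a\in\R^n$ is
\[\mu_{J,a}(x)\propto\exp\left(\tfrac12\ip{x}{Jx}+\ip{a}{x}\right).\]
The Ising model on a graph $G$ at inverse temperature $\beta$ is the case where $J$ is $\beta$ times the adjacency matrix of $G$.

Ding and Mossel \cite{dm} used the inequality of \cite{gglrs} to study random walks confined to an up-set, and posed two questions. The first, on the mixing time of these walks, was recently settled by Chen \cite{chen}. The second is as follows.

\begin{question}[Ding and Mossel]\label{q:main}
Under what assumptions on a ferromagnetic Ising model is there a fixed $\gamma>0$ such that $\delta(S)\ge(\eps(S)/n)^{\gamma}$ for all $S\subset\Omega$?
\end{question}

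They showed that the inequality fails for the Curie--Weiss model at low temperature. We are not aware of any subsequent progress. Our answer is in terms of the \emph{susceptibility} $\chi(J)$, which we define to be the largest eigenvalue of the covariance matrix of $\mu_{J,0}$. Write $\|J\|$ for the operator norm, and put
\[C(J)=\exp\left(4\|J\|\int_0^1\chi(tJ)\,dt\right).\]
By the Griffiths inequalities (recalled in Section \ref{sec:proof}), $\chi(tJ)$ increases with $t$, so $C(J)\le e^{4\|J\|\chi(J)}$.

\begin{theorem}\label{thm:main}
Let $\mu=\mu_{J,a}$, where $a\in\R^n$ is arbitrary. Then for every $S\subset\Omega$,
\[\delta(S)\ge\frac{\eps(S)}{2C(J)\,n}.\]
\end{theorem}

This determines exactly the degrees and temperatures for which the inequality of Ding and Mossel holds.

\begin{corollary}\label{cor:main}
The inequalities below hold for all $n\ge2$, all external fields and all $S\subset\Omega$.
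\begin{enumerate}
\item Consider graphs of maximum degree at most $\Delta$, where $\Delta\ge3$. If $(\Delta-1)\tanh\beta<1$, then $\delta(S)\ge c\,\eps(S)/n$ for some $c=c(\Delta,\beta)>0$. If $(\Delta-1)\tanh\beta=1$, then $\delta(S)\ge(\eps(S)/n)^{32}$. If $(\Delta-1)\tanh\beta>1$, then no exponent $\gamma$ works for all such graphs, even with zero field.
\item Consider finite subgraphs of $\mathbb Z^d$, and let $\beta_c$ be the critical inverse temperature. If $\beta<\beta_c$, then $\delta(S)\ge c\,\eps(S)/n$ for some $c=c(d,\beta)>0$. If $\beta=\beta_c$ and $d\ge5$, then $\delta(S)\ge(\eps(S)/n)^\gamma$ for some $\gamma=\gamma(d)$.
\item Consider the Curie--Weiss model, where $J_{ij}=\beta/n$ for $i\ne j$. If $\beta<1$, then $\delta(S)\ge\frac12(1-\beta)^4\eps(S)/n$. If $\beta=1$, then $\delta(S)\ge(\eps(S)/n)^{12}$.
\end{enumerate}
\end{corollary}

We obtain Theorem \ref{thm:main} from a stronger inequality for functions. For $s,t>0$, let
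\[D(s,t)=s\log(s/t)-s+t\ge0.\]
If $P\subset\Omega$, and $\nu$ and $f$ are positive functions on $P$, we define the entropic distance from $f$ to monotonicity on $P$ by
\[H_\nu(f;P)=\inf\Big\{\sum_{x\in P}\nu(x)D(f(x),g(x)):\ g:P\to(0,\infty)\text{ increasing}\Big\}.\]
(The word `increasing' is always meant in the weak sense.) For an edge $e=\{x<y\}$, the quantity $H_\nu(f;e)$ vanishes if $f(x)\le f(y)$, and is the usual two-point entropy otherwise.

\begin{theorem}\label{thm:ent}
Let $\mu=\mu_{J,a}$, where $a\in\R^n$ is arbitrary. Then for every $f:\Omega\to(0,\infty)$,
\[H_\mu(f;\Omega)\le C(J)\sum_{\text{edges }e}H_\mu(f;e).\]
\end{theorem}

We will see that, with zero field, $C(J)$ cannot be replaced by anything smaller than $\chi(J)$. So among models with $\|J\|$ bounded, this inequality holds with a constant independent of $n$ and of the field if and only if the susceptibility is bounded. Theorem \ref{thm:ent} appears to be new even for the uniform measure. In that case Fei and Ferreira Pinto \cite{ff} proved the corresponding $L^2$ inequality, and asked for a log-Sobolev version.

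Part of our argument resembles the method by which Christofides, Ellis and Keevash \cite{cek} proved an isoperimetric inequality for $r$-sets. They split a set into its lower and upper $n$-sections, and play the induction hypothesis within the sections against the edges between them, according to how the sections compare. We use induction on sections twice: first to treat product measures, and then to extend a correlation inequality of Ding, Song and Sun \cite{dss} to Ising measures conditioned on an arbitrary order-convex set (Proposition \ref{prop:convex}). This extension is the main step. It allows us to switch on the interaction gradually, following the scheme used for undirected inequalities by Bauerschmidt and Dagallier \cite{bd}, by Eldan, Koehler and Zeitouni \cite{ekz}, and by Chen and Eldan \cite{ce}. In particular, the idea of combining \cite{dss} with an integral of the susceptibility comes from \cite{bd}.

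Before going further, let us deduce Corollary \ref{cor:main}. Fisher \cite{fisher} showed that the zero-field correlation of $x_i$ and $x_j$ is at most the sum, over self-avoiding paths from $i$ to $j$, of the product of $\tanh J_{kl}$ along the path. Also, $\chi$ is at most the largest row sum of the covariance matrix, and in particular at most $n$. Suppose that $(\Delta-1)\tanh\beta\le1$. Then for $t<1$,
\[\chi(tJ)\le\frac{1+\tanh t\beta}{1-(\Delta-1)\tanh t\beta}.\]
As $\|J\|\le\Delta\beta$, the first assertion of (1) follows. Since $\tanh\beta\le1/2$, the numerator is at most $3/2$, and the denominator is at least
\[(\Delta-1)(\tanh\beta-\tanh t\beta)\ge\tfrac34(\Delta-1)\beta(1-t)\ge\tfrac12\Delta\beta(1-t).\]
Taking $t=0$ here shows that $\Delta\beta\le2$. Hence $\|J\|\chi(tJ)\le3\min\{n,1/(1-t)\}$, and so $C(J)\le(en)^{12}$. This gives the second assertion of (1), because $2e^{12}<2^{19}$. Part (3) follows in the same way from $\|J\|\le\beta$ and $\chi(tJ)\le\min\{n,1/(1-t\beta)\}$. For (2), the Griffiths inequalities bound $\chi(tJ)$ by the susceptibility of $\mathbb Z^d$ at inverse temperature $t\beta$. This is finite when $t\beta<\beta_c$ \cite{abf}, and is $O_d(1/(\beta_c-t\beta))$ when $d\ge5$ \cite{aizenman}.

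It remains to check that the threshold in (1) is sharp. If $(\Delta-1)\tanh\beta>1$, then for some $c>0$ and all large even $n$ there is a graph of maximum degree at most $\Delta$ whose zero-field measure satisfies
\begin{equation}\label{eq:bottleneck}
\mu\Big(\sum_ix_i=0\Big)\le e^{-cn}.
\end{equation}
This is known \cite{dembo,gm}; we recall the first-moment calculation. Take the union of $\Delta$ independent random perfect matchings, and let $Y_k$ be the total unnormalized weight of the configurations with $k$ positive coordinates. Then $\mathbb EY_k=\binom nk^{1-\Delta}b_k^\Delta$, where $b_k$ is the coefficient of $y^k$ in $(e^\beta+2e^{-\beta}y+e^\beta y^2)^{n/2}$. For $k=\lfloor(1+m)n/2\rfloor$, Stirling's formula gives
\[\lim_{n\to\infty}\frac1n\log\frac{\mathbb EY_k}{\mathbb EY_{n/2}}=\frac{m^2}{2}\left(\Delta-1-\frac{\Delta}{1+\tanh\beta}\right)+O(m^4),\]
which is positive for small $m>0$. For any fixed $\eta>0$, the probability of having $\eta n$ repeated edges is $e^{-\omega(n)}$, so deleting repetitions changes these expectations by factors $e^{o(n)}$. Thus some simple graph has $Y_{n/2}\le e^{-cn}Y_k$, which gives (\ref{eq:bottleneck}). Now, as in \cite{dm}, let $S=\{x:\sum_ix_i\le0\}$. Then $\delta(S)\le e^{-cn}$. On the other hand, for any up-set $A$, the FKG inequality \cite{fkg} gives
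\[\mu(S\triangle A)\ge\mu(S)(1-\mu(A))+(1-\mu(S))\mu(A)=\tfrac12-o(1).\]
So no exponent $\gamma$ works.

The next section deals with $J=0$. It shows the induction in its simplest form, and supplies the initial condition for the general argument.

\section{A directed log-Sobolev inequality for product measures}\label{sec:product}
For positive weights $\nu$ and a non-empty set $B$, we write $\nu[f\mid B]$ for the $\nu$-weighted mean of $f$ on $B$. If $\nu$ is a probability measure, then $\nu[f]$ denotes the expectation of $f$. An \emph{up-set of $B$} is a subset of $B$ which is closed upwards within $B$, and down-sets of $B$ are defined likewise. We call $B$ a \emph{block} for $f$ and $\nu$ if
\[\nu[f\mid U]<\nu[f\mid B]\quad\text{for every non-empty proper up-set $U$ of $B$.}\]
We need the following standard facts about isotonic regression (see \cite{rwd}), and we include their proof.

\begin{lemma}\label{lem:reg}
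Let $P\subset\Omega$ be non-empty, let $\nu:P\to(0,\infty)$, and let $f:P\to\R$.
\begin{enumerate}
\item There is a partition of $P$ into blocks, each a difference of two up-sets of $P$, such that the function $f^\uparrow$ which equals $\nu[f\mid B]$ on each part $B$ is increasing.
\item If $B$ is a block and $c=\nu[f\mid B]$, then $\sum_B\nu\cdot(f-c)\phi\le0$ for every increasing $\phi:B\to\R$.
\item If $f>0$, then $H_\nu(f;B)=\sum_B\nu D(f,\nu[f\mid B])$ for every block $B$, and $H_\nu(f;P)=\sum_P\nu D(f,f^\uparrow)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Among the non-empty up-sets of $P$ on which $f$ has the largest mean, choose a minimal one. It is a block. Remove it and repeat. The successive means do not increase, since the union of two consecutive parts was a candidate when the first was chosen. This proves (1). For (2), write $\phi$ as a constant plus a non-negative combination of indicators of up-sets. For (3), note that
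\[D(f,g)-D(f,c)=(f-c)\log(c/g)+D(c,g).\]
If $g$ is increasing, then by (2) the right-hand side has non-negative weighted sum over $B$. This gives the first formula, and summing over the parts gives the second.
\end{proof}

\begin{theorem}\label{thm:product}
If $\mu=\mu_{0,a}$, then $H_\mu(f;\Omega)\le\sum_eH_\mu(f;e)$ for every $f:\Omega\to(0,\infty)$.
\end{theorem}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Write $\mu(z,-1)=q\mu'(z)$ and $\mu(z,1)=p\mu'(z)$, where $p+q=1$. Let $f_\pm(z)=f(z,\pm1)$ be the two sections of $f$, and let $g_\pm=f_\pm^\uparrow$, taken with respect to $\mu'$. By the induction hypothesis, the function $g(z,\pm1)=g_\pm(z)$ satisfies
\[\sum_\Omega\mu D(f,g)\le\sum_{e\text{ not in direction }n}H_\mu(f;e).\]

We now compare the two sections of $g$. Where $g_-(z)\le g_+(z)$ we leave them alone, and elsewhere we replace both values by $m(z)=qg_-(z)+pg_+(z)$. The new sections are $\min\{g_-,m\}$ and $\max\{g_+,m\}$. Both are increasing, and the first lies below the second, so the new function is increasing on $\Omega$.

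Suppose that a replacement is made at $z$, and drop $z$ from the notation. The linear terms of $D$ cancel, so $\sum\mu D(f,g)$ changes by $\mu'(z)X$, where
\[X=qf_-\log(g_-/m)+pf_+\log(g_+/m).\]
We must show that this is paid for by the edge joining $(z,-1)$ to $(z,1)$. By Lemma \ref{lem:reg}, this amounts to the following.

\begin{claim}\label{claim:two}
Suppose that $g_->g_+$, and let $c=qf_-+pf_+$. If $f_-\le f_+$, then $X\le0$. If $f_->f_+$, then $X\le qf_-\log(f_-/c)+pf_+\log(f_+/c)$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim:two}]
In the first case, since $g_->m$ and the logarithm is concave,
\[X\le f_+\big(q\log(g_-/m)+p\log(g_+/m)\big)\le0.\]
In the second case, using $\log y\le y-1$, the left-hand side minus the right-hand side is
\[qf_-\log\frac{cg_-}{mf_-}+pf_+\log\frac{cg_+}{mf_+}\le\frac cm(qg_-+pg_+)-c=0.\qedhere\]
\end{proof}
Summing over $z$ completes the inductive step.
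\end{proof}

Suppose that $\mu$ is uniform. Gross's two-point inequality \cite{gross} states that $s\log\frac{2s}{s+t}+t\log\frac{2t}{s+t}\le(\sqrt s-\sqrt t)^2$ for $s,t>0$. So Theorem \ref{thm:product} gives
\begin{equation}\label{eq:lsi}
H_\mu(f;\Omega)\le2^{-n}\sum_{\text{edges }x<y}\Big(\sqrt{f(x)}-\sqrt{f(y)}\Big)_+^2,
\end{equation}
which is the directed log-Sobolev inequality asked for in \cite{ff}. If $f$ is decreasing, then $f^\uparrow$ is constant by the FKG inequality, and (\ref{eq:lsi}) is the usual log-Sobolev inequality. The constant is best possible, as is shown by $f=1-\eta x_1$ with $\eta\to0$.

Applying Theorem \ref{thm:product} to $1_S+\eta$ and letting $\eta\to0$, we also find that the number of edges leaving $S$ upwards is at least $\sum_{x\in S}\log_2(1/1_S^\uparrow(x))$. For a down-set $S$ this is $|S|\log_2(2^n/|S|)$, the classical edge-isoperimetric bound.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:ent}}\label{sec:proof}
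We first check that Theorem \ref{thm:ent} implies Theorem \ref{thm:main}. Let $F:\Omega\to\R$. For $\eta>0$, the functions $F$ and $1+\eta F$ have the same blocks. Applying Theorem \ref{thm:ent} to $1+\eta F$, and comparing terms of order $\eta^2$, we obtain
\begin{equation}\label{eq:poincare}
\mu[(F-F^\uparrow)^2]\le C(J)\sum_{\text{edges }x<y}\frac{\mu(x)\mu(y)}{\mu(x)+\mu(y)}\big(F(x)-F(y)\big)_+^2.
\end{equation}
Take $F=1_S$ and $g=F^\uparrow$. The right-hand side is at most $C(J)n\delta(S)$. Since $g$ is the density of $S$ on each part, the left-hand side is
\[\mu[g(1-g)]\ge\tfrac12\mu[\min\{g,1-g\}]=\tfrac12\mu\big(S\triangle\{g>\tfrac12\}\big)\ge\tfrac12\eps(S),\]
as required.

Similarly, take zero field and $F=-\ip wx$, where $w\ge0$ is a unit eigenvector of the covariance matrix with eigenvalue $\chi(J)$. By the FKG inequality, the left-hand side of (\ref{eq:poincare}) is at least the variance of $F$, which is $\chi(J)$. The sum on the right is at most $\sum_iw_i^2=1$. This gives the lower bound on the constant stated in the Introduction.

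We will use two classical correlation inequalities, valid for fields $h\ge0$. The Griffiths inequalities \cite{ks} say that $\mu_{J,h}[x_i]$ and $\mu_{J,h}[x_ix_j]$ are non-negative, and increase with each entry of $J$ and of $h$. The GHS inequality \cite{ghs} implies that $s\mapsto\mu_{J,sh}[x_i]$ is concave on $[0,\infty)$. Bounding this function by its tangent at $s=0$, we get
\begin{equation}\label{eq:ghs}
2\mu_{J,w/2}[\ip wx]\le\chi(J)|w|^2\qquad\text{for all }w\ge0,
\end{equation}
where $|w|$ is the Euclidean norm. Finally, we call $B\subset\Omega$ \emph{convex} if $y\in B$ whenever $x\le y\le z$ and $x,z\in B$. If $P$ is convex, then so are the parts in Lemma \ref{lem:reg}.

\begin{thm:ent}
Let $\mu=\mu_{J,a}$, where $a\in\R^n$ is arbitrary. Then for every $f:\Omega\to(0,\infty)$,
\[H_\mu(f;\Omega)\le C(J)\sum_{\text{edges }e}H_\mu(f;e).\]
\end{thm:ent}
\begin{proof}
Fix $f$, and call the given field $a^*$. Let $K=J+\|J\|I$, so that $K$ is positive semidefinite and $\|K\|\le2\|J\|$. For $t\in[0,1]$ and $a\in\R^n$, define
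\[\nu_{t,a}(x)=\exp\left(\tfrac t2\ip x{Kx}+\ip ax\right),\qquad L=\frac{\partial}{\partial t}-\frac12\sum_{i,j}K_{ij}\frac{\partial^2}{\partial a_i\partial a_j}.\]
Then $\nu_{t,a}$ is proportional to $\mu_{tJ,a}$, and $L\nu_{t,a}(x)=0$ for each $x$.

For each edge $e$, let $g_e$ attain the infimum defining $H_{\nu_{1,a^*}}(f;e)$. Put
\[\Phi(t,a)=H_{\nu_{t,a}}(f;\Omega),\qquad R(t,a)=\sum_e\sum_{x\in e}\nu_{t,a}(x)D(f(x),g_e(x)),\]
and let $\Lambda(t)=4\|J\|\int_0^t\chi(sJ)\,ds$. We have $LR=0$, and $\Phi(0,a)\le R(0,a)$ for all $a$ by Theorem \ref{thm:product}. Our task is to show that $e^{-\Lambda(1)}\Phi(1,a^*)\le R(1,a^*)$.

Suppose not. Let $W=e^{\kappa t}\prod_i\cosh(2a_i)$, where $\kappa=1+2\sum_{i,j}K_{ij}$, so that $LW>0$. Choose $\eta>0$ so small that
\[Q=e^{-\Lambda}\Phi-R-\eta W\]
is positive at $(1,a^*)$. The function $\Phi$ is continuous, being a finite concave function of the positive weights, and $\Phi=O(\exp\sum_i|a_i|)$. Hence $Q\to-\infty$ as $|a|\to\infty$, and $Q$ attains a positive maximum at some point $(t_0,a_0)$. Necessarily $t_0>0$.

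Partition $\Omega$ into blocks for $f$ and $\nu_{t_0,a_0}$, as in Lemma \ref{lem:reg}. Blocks are defined by finitely many strict inequalities, so each part $B$ remains a block for all $(t,a)$ near $(t_0,a_0)$. For such $(t,a)$, Lemma \ref{lem:reg}(3) gives
\[\Phi_B:=H_{\nu_{t,a}}(f;B)=\sum_B\nu_{t,a}f\log f-N\log(N/Y),\]
where $N=\sum_B\nu_{t,a}f$ and $Y=\sum_B\nu_{t,a}$. Moreover $\sum_B\Phi_B\le\Phi$, with equality at $(t_0,a_0)$. So $\widetilde Q=e^{-\Lambda}\sum_B\Phi_B-R-\eta W$ also has a local maximum there, relative to $[0,1]\times\R^n$. At this point $\partial_t\widetilde Q\ge0$, and the Hessian in $a$ is negative semidefinite, so $L\widetilde Q\ge0$. But
\[L\widetilde Q=e^{-\Lambda}\sum_B(L\Phi_B-\Lambda'\Phi_B)-\eta LW.\]
We therefore have a contradiction, provided that $L\Phi_B\le\Lambda'\Phi_B$ at $(t_0,a_0)$ for each part $B$.

Let $\rho=\nu_{t,a}/Y$ and $\pi=f\nu_{t,a}/N$, which are probability measures on $B$, and let $d=\rho[x]-\pi[x]\in\R^n$. Write $\KL(\pi\|\rho)=\sum\pi\log(\pi/\rho)$. Since $LN=LY=0$ and $d=\nabla_a\log Y-\nabla_a\log N$, the chain rule gives
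\[L\Phi_B=\tfrac12N\ip d{Kd}\le\|J\|N|d|^2,\qquad\text{while}\qquad\Phi_B=N\KL(\pi\|\rho).\]
By Lemma \ref{lem:reg}(2), $\pi[\phi]\le\rho[\phi]$ for every increasing $\phi$. So it is enough to prove the following claim, and to apply it with interaction $t_0J$. From now on we write $\mu_a$ for $\mu_{J,a}$.

\begin{claim}\label{claim:transport}
Let $B$ be non-empty and convex, let $b\in\R^n$, and let $\rho$ be $\mu_b$ conditioned on $B$. Let $\pi$ be a probability measure on $B$ with $\pi[\phi]\le\rho[\phi]$ for every increasing $\phi$. Then $d=\rho[x]-\pi[x]$ satisfies $|d|^2\le4\chi(J)\KL(\pi\|\rho)$.
\end{claim}

Conditioning on $B$ can destroy positive correlation, and can make the covariance matrix very large. The following proposition is what survives. When $B=\Omega$, the FKG inequality shows that $U=Z=\Omega$ is the best choice, and we recover the inequality of Ding, Song and Sun \cite{dss}.

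\begin{proposition}\label{prop:convex}
Let $B\subset\Omega$ be non-empty and convex. Let $a\in\R^n$, let $h,w\in[0,\infty)^n$, and let $u(x)=\ip wx$. Then there are a non-empty up-set $U$ of $B$ and a non-empty down-set $Z$ of $B$ such that
\[\mu_{a+h}[u\mid U]-\mu_{a-h}[u\mid Z]\le2\mu_h[u].\]
\end{proposition}

\begin{proof}[Proof of Claim \ref{claim:transport}, assuming Proposition \ref{prop:convex}]
Let $w\ge0$ and $u=\ip wx$. Define $G=(e^{-u})^\uparrow$ and $g=(-u)^\uparrow$ by applying Lemma \ref{lem:reg} to $B$ and $\rho$. We first show that
\begin{equation}\label{eq:pointwise}
\log G(x)\le g(x)+\chi(J)|w|^2\qquad\text{for all }x\in B.
\end{equation}
Fix $x$, and let $P_1=\{y\in B:G(y)\ge G(x)\}$ and $P_2=\{y\in B:g(y)\le g(x)\}$. These are an up-set and a down-set of $B$ respectively, so $P_1\cap P_2$ is convex, and it contains $x$. Apply Proposition \ref{prop:convex} to $P_1\cap P_2$, with $h=w/2$ and $a=b-w/2$, to obtain $U$ and $Z$.

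The set $P_1$ is a union of blocks for $e^{-u}$, each with mean at least $G(x)$, and $Z$ meets each of them in a down-set. Hence $\mu_b[e^{-u}\mid Z]\ge G(x)$. In the same way, $U$ is an up-set of $P_2$, and so $\mu_b[-u\mid U]\le g(x)$. By Jensen's inequality,
\[\log\mu_b[e^{-u}\mid Z]=-\log\mu_{b-w}[e^u\mid Z]\le-\mu_{b-w}[u\mid Z].\]
It follows that
\[\log G(x)-g(x)\le\mu_b[u\mid U]-\mu_{b-w}[u\mid Z]\le2\mu_{w/2}[u],\]
and (\ref{eq:ghs}) gives (\ref{eq:pointwise}).

Averaging over blocks shows that $\rho[e^{-u}/G]=1$ and $\rho[g]=-\rho[u]$. The first of these and Jensen's inequality give $\pi[-u-\log G]\le\KL(\pi\|\rho)$. Since $\log G$ is increasing,
\[-\pi[u]\le\KL(\pi\|\rho)+\rho[\log G]\le\KL(\pi\|\rho)-\rho[u]+\chi(J)|w|^2.\]
In other words, $\ip wd\le\KL(\pi\|\rho)+\chi(J)|w|^2$. Each coordinate is an increasing function, so $d\ge0$. Taking $w=d/(2\chi(J))$ proves the claim.
\end{proof}

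\begin{proof}[Proof of Proposition \ref{prop:convex}]
Define
\begin{align*}
\Gamma_B(a,h,w)&=\min_U\mu_{a+h}[u\mid U]-\max_Z\mu_{a-h}[u\mid Z]-2\mu_h[u],\\
\Psi_B(a,h,w)&=\mu_{a+h}[u\mid B]-\mu_{a-h}[u\mid B]-2\mu_h[u],
\end{align*}
where $U$ and $Z$ range over the non-empty up-sets and down-sets of $B$. Then $\Gamma_B$ is continuous, $\Psi_B$ is smooth, and $\Gamma_B\le\Psi_B$. We must show that $\Gamma_B\le0$.

We use induction on $n$, the case $n=0$ being trivial. Suppose that the proposition holds in dimension $n-1$, but fails in dimension $n$ for some $J$. Choose a counterexample $(B,a,h,w)$ with $|B|$ minimal and, subject to this, with as few non-zero entries in $h$ as possible. We now fix $B$, and write $\Gamma=\Gamma_B$ and $\Psi=\Psi_B$. Since $\Psi=0$ when $h=0$, we may assume that $h_n>0$.

The plan is to vary $a_n$ and $h_n$. When these are so large that one section of $B$ dominates, we use the induction hypothesis. In the remaining range we use a maximum principle. We first show that $\Gamma$ is smooth wherever it is positive.

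\begin{claim}\label{claim:rigid}
At any parameters for which $\Gamma>0$, the minimum and the maximum defining $\Gamma$ are attained only at $B$, and so $\Gamma=\Psi$. If a continuous path of parameters starts at a point with $\Gamma>0$, and $\Psi>0$ along the whole path, then $\Gamma>0$ along the whole path.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim:rigid}]
Suppose that the maximum, $c$ say, is attained at $Z\ne B$. The set $B\setminus Z$ is convex, and its up-sets are up-sets of $B$. If $Z'$ is a non-empty down-set of $B\setminus Z$, then $Z\cup Z'$ is a down-set of $B$. So $\mu_{a-h}[u\mid Z\cup Z']\le c$, and therefore $\mu_{a-h}[u\mid Z']\le c$. Hence $\Gamma_{B\setminus Z}\ge\Gamma_B>0$, contradicting the minimality of $|B|$. The argument for the minimum is symmetric.

On a path as in the statement, the open set where $\Gamma>0$ coincides with the closed set where $\Gamma=\Psi$. Being non-empty, it is the whole path.
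\end{proof}

Consider the lower and upper $n$-sections
\[B_\pm=\{z\in\{-1,1\}^{n-1}:\ (z,\pm1)\in B\},\]
and let $O=B_-\cap B_+$. All three sets are convex. If $z\in B_-$, $z'\in B_+$ and $z\le z'$, then the convexity of $B$ gives $z,z'\in O$. In particular, $O$ is a down-set of $B_-$ and an up-set of $B_+$.

We write $a',h',u',\mu'$ for the objects obtained by deleting the $n$th coordinate, and we let $k=(J_{in})_{i<n}\ge0$. Conditioning on $x_n=\pm1$ gives the model on the first $n-1$ coordinates, with $\pm k$ added to the field. Regard $r=a_n\in\R$ and $s=h_n\ge0$ as variables, keeping the other parameters fixed, and let $M(s)=\mu_h[u]$. By the Griffiths inequalities, $M$ is increasing, and
\begin{equation}\label{eq:M}
\mu'_{h'}[u']\le M(s)\le M(\infty)=w_n+\mu'_{h'+k}[u'].
\end{equation}

\begin{claim}\label{claim:sections}
The set $O$ is non-empty, and $\limsup\Gamma(r,s)\le0$ as $|r|+s\to\infty$.
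\end{claim}
\begin{proof}[Proof of Claim \ref{claim:sections}]
If one section were empty, then the induction hypothesis for the other, with parameters $a'\pm k$ and $h'$, would give $\Gamma\le2\mu'_{h'}[u']-2M(s)\le0$. So both are non-empty. If $O$ were empty, then $B_-\times\{-1\}$ and $B_+\times\{1\}$ would both be down-sets of $B$. On one of them $u$ would have mean at least $\mu_{a-h}[u\mid B]$, contrary to Claim \ref{claim:rigid}. So $O\ne\emptyset$.

Apply the induction hypothesis to $O$, with parameters $a'$ and $h'+k$, to obtain $U'$ and $Z'$. Then $U'\times\{1\}$ is an up-set of $B$, and $Z'\times\{-1\}$ is a down-set of $B$. Therefore
\[\Gamma(r,s)\le2w_n+2\mu'_{h'+k}[u']-2M(s)=2M(\infty)-2M(s).\]
The right-hand side does not depend on $r$, and tends to $0$ as $s\to\infty$.

Now suppose that $s$ is bounded and $r\to-\infty$. Apply the induction hypothesis to $B_-$, with parameters $a'-k$ and $h'$, to obtain $U'$ and $Z'$. Take
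\[U=(U'\times\{-1\})\cup(B_+\times\{1\}),\qquad Z=Z'\times\{-1\}.\]
These are an up-set and a down-set of $B$. The proportion of $\mu_{a+h}(U)$ carried by $B_+\times\{1\}$ tends to $0$, so
\[\Gamma(r,s)\le2\mu'_{h'}[u']-2M(s)+o(1)\le o(1),\]
by (\ref{eq:M}). The case $r\to+\infty$ is symmetric, using $B_+$.
\end{proof}

Let $\sigma_\pm=\mu_{a\pm h}[x_n\mid B]$ and $\sigma_0=\mu_h[x_n]$. As both sections are non-empty, we have
\begin{equation}\label{eq:tanh}
\sigma_\pm=\tanh(r\pm s+\theta_\pm),\qquad\sigma_0=\tanh(s+\theta_0),
\end{equation}
where $\theta_+,\theta_-,\theta_0$ are real numbers not depending on $r$, $s$ or $w$. By the Griffiths inequalities, $\theta_0\ge0$.

\begin{claim}\label{claim:spin}
If $\Gamma(r,s)>0$, then $\sigma_+-\sigma_-\le2\sigma_0$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim:spin}]
Suppose not. Then $\Psi$ is also positive when $w$ is replaced by the $n$th unit vector. Since $\Psi$ is linear in $w$, we may move $w$ to this vector along a segment, keeping $\Psi>0$. Having done so, put $\theta=(\theta_+-\theta_-)/2$ and $\xi=r+(\theta_++\theta_-)/2$. By (\ref{eq:tanh}),
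\[\Psi=\frac{2\sinh(2s+2\theta)}{\cosh2\xi+\cosh(2s+2\theta)}-2\tanh(s+\theta_0).\]
As this is positive, $s+\theta>0$. So $\Psi$ stays positive as we move $\xi$ monotonically to $0$, by changing $r$. We then have $\Psi=2\tanh(s+\theta)-2\tanh(s+\theta_0)$. Hence $\theta>\theta_0$, and $\Psi$ stays positive as we decrease $s$ to $0$. By Claim \ref{claim:rigid}, the endpoint of this path is a counterexample with the same set $B$ and with fewer non-zero entries in $h$, a contradiction.
\end{proof}

We can now apply the maximum principle. Conditioning on $x_n$ shows that $\mu_{a\pm h}[u\mid B]$ is an affine function of $\sigma_\pm$, and that $M$ is an affine function of $\sigma_0$, with coefficients not depending on $r$ or $s$. Let
\[\mathcal L=\partial_s^2+(\sigma_+-\sigma_-)\partial_s+(\sigma_++\sigma_-)\partial_r.\]
Since $\tanh''=-2\tanh\cdot\tanh'$, it follows from (\ref{eq:tanh}) that $\mathcal L\sigma_+=\mathcal L\sigma_-=0$, and that $\partial_s^2M=-2\sigma_0\,\partial_sM$. Therefore, by Claim \ref{claim:spin},
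\[\mathcal L\Psi=2(2\sigma_0-\sigma_++\sigma_-)\,\partial_sM\ge0\qquad\text{wherever }\Gamma>0.\]
Also $\mathcal Le^{-3s}>0$, because $\sigma_+-\sigma_-<2$.

Choose $\zeta>0$ smaller than the value of $\Gamma$ at our counterexample, and consider $\Gamma+\zeta e^{-3s}$ on the half-plane $s\ge0$. It exceeds $\zeta$ somewhere. It is at most $\zeta$ on the line $s=0$, by the choice of $h$, and its upper limit at infinity is at most $\zeta$, by Claim \ref{claim:sections}. So it attains its maximum at a point with $s>0$ and $\Gamma>0$. Near this point it equals $\Psi+\zeta e^{-3s}$, by Claim \ref{claim:rigid}. At a local maximum the first derivatives vanish and the second derivative in $s$ is non-positive, so $\mathcal L(\Psi+\zeta e^{-3s})\le0$. This contradicts the previous paragraph.
\end{proof}
With Proposition \ref{prop:convex} established, Claim \ref{claim:transport} follows, and so does Theorem \ref{thm:ent}.
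\end{proof}

\section{Conclusion}
Corollary \ref{cor:main} answers Question \ref{q:main} exactly when the assumptions are on the maximum degree and the temperature. It does not classify individual models. For instance, at the critical point of $\mathbb Z^2$ the integral of the susceptibility grows too quickly for Theorem \ref{thm:main} to give a polynomial bound, and we do not know whether one holds. Also, our estimates are uniform in the external field, so they cannot exploit a field which removes the bottleneck at low temperature. The exponents $12$ and $32$ are unlikely to be close to the truth.

For the uniform measure, Khot, Minzer and Safra \cite{kms} strengthened the inequality of \cite{gglrs} to a directed form of Talagrand's inequality, and deduced that monotonicity can be tested with about $\sqrt n$ queries. Theorem \ref{thm:main} gives a test with $O(C(J)n/\eps)$ queries under an Ising measure. It would be interesting to know whether about $\sqrt n$ queries suffice whenever $\|J\|$ and $\chi(J)$ are bounded.

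\end{document}
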